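\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Sharp concavity for Hessian quotient operators]{Sharp concavity properties for Hessian quotient operators on the G\r{a}rding cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove concavity inequalities with optimal constants for all Hessian quotient operators $\sigma_k/\sigma_l$, $1\le l<k\le n$, on the whole cone $\Gamma_k$. For $k=n$ we also find the best constant in the special concavity property of Guan and Sroka. As an application we determine the sharp constant in the Jacobi inequality. It is positive for admissible solutions exactly when $2k>n$, and for semiconvex solutions in all cases.
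\end{abstract}

\maketitle

\section{Introduction}

Second order estimates for a fully nonlinear equation $F(W)=f$ often rest on a differential inequality for the largest eigenvalue of $W$. The strength of that inequality is decided by one quadratic form. We study this form for the Hessian quotient operators
\[F=\frac{\sigma_k}{\sigma_l},\qquad 1\le l<k\le n,\]
on the G\r{a}rding cone $\Gamma_k=\{\lambda\in\R^n:\sigma_1(\lambda),\dots,\sigma_k(\lambda)>0\}$. Eigenvalues are always ordered as $\lambda_1\ge\dots\ge\lambda_n$. We write $F_i,F_{ij}$ for the derivatives in $\lambda$ and $F^{ij},F^{ij,rs}$ for those in the matrix $W$. For $K\ge1$, $\eta\ge0$ and $\xi\in\R^n$, the form is
\begin{equation}\label{Q}
\Q_{K,\eta}(\xi)=-\sum_{i,j}F_{ij}\xi_i\xi_j+\frac KF\Big(\sum_iF_i\xi_i\Big)^2
+2\sum_{i\ge2}\frac{F_i\xi_i^2}{(1+\eta)\lambda_1-\lambda_i}.
\end{equation}
The last sum comes from differentiating $\lambda_1$ twice. If one of its denominators vanishes, we require the corresponding $\xi_i$ to be zero and omit the term. This is a limit of the case $\lambda_1>\lambda_2$. The question is for which $\gamma$ one has
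\begin{equation}\label{main}
\Q_{K,\eta}(\xi)\ge\gamma\,\frac{F_1\xi_1^2}{\lambda_1}.
\end{equation}
Concavity of $\log F$ gives $\gamma=0$, while a Jacobi inequality needs $\gamma>1$.

For $k=n$, Guan and Sroka \cite{GS} obtained some $\gamma>1$ with $K=1$, even without the last sum in \eqref{Q}; see \cite{Lu} for an application. The results we know for general $k<n$ assume that $k-l\le2$ and that $\lambda_1$ is large. In the convex case they are due to Tsai \cite{T} for $l=k-1$, and to Li and Wu \cite{LW}, who allow any $\gamma<3/2$. Dong and Zhang \cite{DZ} obtained some $\gamma>1$ in the semiconvex case, with denominators $(1+\eta)\lambda_1$ in the last sum. Wu \cite{W} treated the whole cone when $2k>n$, for $\xi$ tangent to the level set and some $\gamma$ between $1$ and $1+\frac{2k-n}{2(2k^2+n)}$. That proof uses Yan's inequality \cite{Y} for the operator $\sigma_k$, in which $\gamma<\min\{\frac{2k}n,1+\frac{2k-n}{2k^2+n}\}$.

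Our first theorem keeps the coefficient $K=1$ of \cite{GS} and puts no restriction on $k$, $l$ or $\lambda$.

\begin{theorem}\label{A}
Let $1\le l<k\le n$. For every $\lambda\in\Gamma_k$ and every $\xi$,
\[\Q_{1,0}(\xi)\ge\frac{k+l}{n}\,\frac{F_1\xi_1^2}{\lambda_1}.\]
The constant $\frac{k+l}n$ is optimal.
\end{theorem}

In a priori estimates only large $\lambda_1$ matters, and there the constant improves. For integers $m$ put
\[\beta_K(m)=\Big(1-\frac lm\Big)\Big(1-\frac{K-1}{1+(K-1)(k-m)}\Big),
\qquad \bar\beta_K=\max_{l\le m<k}\beta_K(m),\]
and define
\[\gamma_K=\min\Big\{\frac{2k}n,\ 2-\bar\beta_K\Big\},\qquad
\gamma_K'=\min\Big\{\frac{2k}{\min\{n,k+1\}},\ 2-\bar\beta_K\Big\}.\]

\begin{theorem}\label{B}
Let $1\le l<k\le n$ and $K\ge1$.
\begin{enumerate}
\item[(i)] For each $\gamma<\gamma_K$ there is $\eta=\eta(n,k,l,K,\gamma)>0$ such that \eqref{main} holds for all $\xi\in\R^n$ and all $\lambda\in\Gamma_k$ with $F(\lambda)\le\eta\lambda_1^{k-l}$.
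\item[(ii)] Under the additional assumption $\lambda_n\ge-\eta\lambda_1$, the same is true for each $\gamma<\gamma_K'$.
\end{enumerate}
These statements are false for $\gamma>\gamma_K$ and $\gamma>\gamma_K'$ respectively, even with $\Q_{K,0}$ on the left of \eqref{main}.
\end{theorem}

\begin{remark}
Since $0\le\bar\beta_K\le1-\frac l{k-1}$, we always have $\gamma_K'>1$, and $\gamma_K>1$ if and only if $2k>n$. Denote the limits as $K\to\infty$ by $\beta_\infty(m),\gamma_\infty,\gamma_\infty'$. We show in Section \ref{jacobi} that the sharp constant in the Jacobi inequality for $\log\lambda_1$ is
\[\gamma_\infty-1=\min\Big\{\frac{2k-n}{n},\ 1-\max_{l\le m<k}\frac{(m-l)(k-m-1)}{m(k-m)}\Big\}.\]
For $k-l\le2$ this equals $\frac{2k-n}n$.
\end{remark}

Both theorems use the following sharp form of the result of \cite{GS}.

\begin{theorem}\label{C}
Let $F=\sigma_n/\sigma_l$, $1\le l<n$, and $\lambda\in\Gamma_n$.
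\begin{enumerate}
\item[(i)] At $W=\operatorname{diag}(\lambda)$, for every $\delta>0$ and every symmetric matrix $(\xi_{ij})$,
\begin{align*}
-F^{ij,rs}\xi_{ij}\xi_{rs}+\frac1F\Big(\sum_iF_i\xi_{ii}\Big)^2
\ge{}&(1+\epsilon_0)\frac{F_1\xi_{11}^2}{\lambda_1}
+(1-\delta)\sum_{i\ge2}\frac{F_i\xi_{ii}^2}{\lambda_i}\\
&+2\sum_{i<j}\frac{F_j\xi_{ij}^2}{\lambda_i},
\end{align*}
where
\[\frac1{\epsilon_0}=\max\Big\{\frac{l+1}l+\frac1{\delta l},\ \frac nl+\frac1{\delta(n-1)}\Big\}.\]
\item[(ii)] For every $K\ge1$, inequality \eqref{main} holds with $\eta=0$ and
\[\gamma=2-\max_{l\le m\le n}\beta_K(m).\]
\end{enumerate}
The constants $\epsilon_0$ and $2$ in {\rm(i)} and $\gamma$ in {\rm(ii)} are optimal.
\end{theorem}

In \cite[Theorem 1.1]{GS} the constant $\epsilon_0>0$ is not specified, and the terms $F_j\xi_{1j}^2/\lambda_1$ have coefficient $1+\frac l{n-1}$.

The proof of Theorem \ref{A} rests on concavity in the variables $1/(\lambda_1-\lambda_i)$. We derive it from two classical results: the Grace--Walsh--Szeg\H{o} theorem \cite[Section 3.4]{RS}, and a consequence of G\r{a}rding's theory \cite{G,BGLS}.

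\begin{lemma}\label{classical}
{\rm(a)} Let $P$ be a symmetric polynomial which is affine in each variable, and let $y_1,\dots,y_N$ lie in the open upper half-plane. Then $P(y)=P(\zeta,\dots,\zeta)$ for some $\zeta$ in that half-plane.

{\rm(b)} Let $P$ be a homogeneous polynomial, hyperbolic with respect to $e$. Let $\mathcal C$ be its hyperbolicity cone, that is, the component of $\{P\ne0\}$ containing $e$. Then $P/\partial_vP$ is concave on $\mathcal C$ for every $v\in\mathcal C$.
\end{lemma}

\section{Proof of Theorem \ref{C}}

We begin with notation and facts used throughout. By homogeneity we take $\lambda_1=1$ until Section \ref{jacobi}. We write $(\lambda|i)$ for $\lambda$ with its $i$-th entry deleted, and set
\[\kappa=K-1,\qquad q_j=\frac{\sigma_j}{\sigma_{j-1}},\qquad T_j=\sigma_j^2-\sigma_{j-1}\sigma_{j+1}.\]
It is well known that $q_j$ is concave on $\Gamma_j$ and that $\lambda\in\Gamma_j$ implies $(\lambda|i)\in\Gamma_{j-1}$; see \cite{HS}. Deleting $\lambda_1,\lambda_2,\dots$ in turn, we get for $\lambda\in\Gamma_j$
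\begin{equation}\label{cone}
\sigma_{j-1}\ge\lambda_1\cdots\lambda_{j-1},\qquad \lambda_j>0,\qquad |\lambda_i|\le n\lambda_j\quad(i\ge j).
\end{equation}
Direct differentiation and the formula $\sum_i\lambda_i^2\partial_i\sigma_j=\sigma_1\sigma_j-(j+1)\sigma_{j+1}$ give
\begin{equation}\label{T}
\partial_iq_j=\frac{T_{j-1}(\lambda|i)}{\sigma_{j-1}^2},\qquad
(j+1)T_j(\lambda)=\sigma_j^2+\sum_i\lambda_i^2T_{j-1}(\lambda|i).
\end{equation}
By induction from $T_0=1$, every real vector therefore satisfies
\begin{equation}\label{Tlow}
(j+1)T_j(\lambda)\ge\sigma_j(\lambda_1^2,\dots,\lambda_n^2).
\end{equation}

Now let $k=n$. Optimality is postponed to Section \ref{opt}, for all three theorems. Let $S$ be a random $(n-l)$-element subset of $\{1,\dots,n\}$, chosen with probability $F(\lambda)\prod_{i\in S}\lambda_i^{-1}$. Put
\[p_i=\PP(i\in S)=\frac{\lambda_iF_i}F,\qquad p=p_1,\qquad x_i=\frac{\xi_i}{\lambda_i},\qquad x(S)=\sum_{i\in S}x_i,\]
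where $\xi_i=\xi_{ii}$ in part (i). Differentiating the logarithm of $F(\lambda)/F(\lambda+t\xi)=\E\prod_{i\in S}(1+tx_i)^{-1}$ twice yields
\begin{equation}\label{var}
-\sum_{i,j}(\log F)_{ij}\xi_i\xi_j=\sum_ip_ix_i^2+\Var x(S).
\end{equation}
For $i\ne j$ let
\[c_{ij}=-\Cov(1_{i\in S},1_{j\in S})=\lambda_i\lambda_jT_{l-1}(\lambda|ij)/\sigma_l^2>0,\]
and put $\theta_j=c_{1j}/p_j=p-\PP(1\in S\mid j\in S)$. Since $|S|$ is constant,
\begin{equation}\label{star}
\Var x(S)=\sum_{i<j}c_{ij}(x_i-x_j)^2,\qquad \sum_{j\ge2}c_{1j}=p(1-p).
\end{equation}
Formulas \eqref{var} and \eqref{star} restate the identity from \cite{GM,GLZ} on which the proof in \cite{GS} is based.

\begin{proof}[Proof of {\rm(i)}]
We use the standard formula
\begin{equation}\label{spec}
-F^{ij,rs}\xi_{ij}\xi_{rs}=-\sum_{i,j}F_{ij}\xi_{ii}\xi_{jj}+2\sum_{i<j}\frac{F_j-F_i}{\lambda_i-\lambda_j}\xi_{ij}^2,
\end{equation}
read as a limit at equal eigenvalues. For $i<j$ we have $p_i\le p_j$, that is, $\lambda_iF_i\le\lambda_jF_j$. So the difference quotient is at least $F_j/\lambda_i$. By \eqref{var} it remains to prove
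\begin{equation}\label{red}
\Var x(S)+\delta\sum_{j\ge2}p_jx_j^2\ge\epsilon_0\,p\,x_1^2 .
\end{equation}

Let $\mu=l+lq_l(\lambda|1)\in(l,n]$ and $\mu_j=l+lq_l(\lambda|1j)\ge l$. Then $1-p=l/\mu$ and $\theta_j=l/\mu_j-l/\mu$. We claim that $\mu_j\ge\mu-1$. Evaluate all symmetric functions at $\nu=(\lambda|1j)$. By \eqref{T}, the bound $\nu_i^2\le\nu_i$ and Euler's relation for $q_{l-1}$, we have $lT_{l-1}\le\sigma_{l-1}^2+\sigma_{l-1}\sigma_{l-2}$. (For $l=1$ this is trivial.) Since $q_l$ is increasing,
\[\mu-\mu_j\le l\big(q_l(\nu,1)-q_l(\nu)\big)=\frac{lT_{l-1}}{\sigma_{l-1}(\sigma_{l-1}+\sigma_{l-2})}\le1 .\]
This proves the claim, so $\theta_j\le\theta:=l/\max\{l,\mu-1\}-l/\mu$. Consequently
\[c_{1j}(x_1-x_j)^2+\delta p_jx_j^2\ge\frac{\delta}{\delta+\theta_j}c_{1j}x_1^2\ge\frac{\delta}{\delta+\theta}c_{1j}x_1^2 .\]
Summing and using \eqref{star}, we see that the left side of \eqref{red} is at least $px_1^2/g(\mu)$, where
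\[g(\mu)=\frac\mu l+\frac1\delta\Big(\frac{\mu}{\max\{l,\mu-1\}}-1\Big).\]
The function $g$ is increasing on $[l,l+1]$ and convex on $[l+1,n]$. Hence $g(\mu)\le\max\{g(l+1),g(n)\}=1/\epsilon_0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By continuity and homogeneity we may assume $\kappa>0$, $\lambda_2<1$ and $\xi_1=1$. Sums over $j$ run over $j\ge2$. Write $x_j=(1-\lambda_j)z_j$ and $w_j=(1-\lambda_j)p_j$. By \eqref{var},
\[\frac{\Q_{K,0}}F=p+\sum_jw_j(1+\lambda_j)z_j^2+\Var x(S)+\kappa\Big(p+\sum_jw_jz_j\Big)^2 .\]
By \eqref{star}, $\Var x(S)\ge p(1-p)-2\sum_jw_j\theta_jz_j$. We also use $1+\lambda_j\ge1$ and $\kappa s^2\ge2\tau s-\tau^2/\kappa$, and then minimize in each $z_j$. For every $\tau\in\R$ this gives
\begin{equation}\label{dual}
\frac{\Q_{K,0}}F\ge2p-p^2+2\tau p-\sum_jw_j(\tau-\theta_j)^2-\frac{\tau^2}\kappa .
\end{equation}

To choose $\tau$ we introduce a second random set. Given $S$, put each $j\in S$ into $J$ independently with probability $1-\lambda_j$. Then $1\notin J$ and $\PP(j\in J)=w_j$. Let $\mathbf m=n-|J|\in\{l,\dots,n\}$. A pair $J\subset S$ has probability $\sigma_l^{-1}\prod_{j\in J}(1-\lambda_j)\prod_{j\notin J}\lambda_j$. Thus, given $J$, the complement of $S$ is uniformly distributed among the $l$-element subsets of the complement of $J$, and
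\[X:=\PP(1\in S\mid J)=1-l/\mathbf m .\]
For a function $u$ of $\mathbf m$ put $\Delta_ju=\E u-\E(u\mid j\in J)=-\Cov(u,1_{j\in J})/w_j$. Then $p=\E X$ and $\theta_j=\Delta_jX$. We need two properties:
\begin{equation}\label{two}
\Delta_ju\ge0\ \text{ if $u$ is nondecreasing},\qquad \sum_jw_j(\Delta_ju)^2\le\Var u .
\end{equation}

For the first, let $y=(\lambda_i/(1-\lambda_i))_{i\ge2}$. Then
\[\PP(j\in J\mid\mathbf m=m)=\sigma_{m-1}(y|j)/\sigma_{m-1}(y),\]
which is nonincreasing in $m$ by Newton's inequalities. Its covariance with a nondecreasing $u$ is therefore nonpositive.

For the second, $\log\sigma_{n-l}$ is concave on $\Gamma_n$, so $t\mapsto\log\E\prod_{i\in S}(1+tv_i)$ is concave near $0$. This says that $\Var v(S)\le\sum_ip_iv_i^2$ for every $v$. Conditioning on $S$, we get for every $\zeta$
\[\Var\zeta(J)\le\sum_jp_j(1-\lambda_j)^2\zeta_j^2+\sum_jp_j\lambda_j(1-\lambda_j)\zeta_j^2=\sum_jw_j\zeta_j^2 .\]
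For $\zeta_j=\Delta_ju$ we have $\sum_jw_j\zeta_j^2=-\Cov(u,\zeta(J))$, and the Cauchy--Schwarz inequality completes the proof of \eqref{two}.

Let $\beta=\max_{l\le m\le n}\beta_K(m)\ge0$. Split $X=\chi+\psi$, where $\chi=\min\{X,\beta\}$ and $\psi=(X-\beta)^+$. Both are nonnegative and nondecreasing in $\mathbf m$. With $r=n-\mathbf m+1/\kappa$ we have $X(1-1/r)=\beta_K(\mathbf m)\le\beta$, so $r\psi\le X$. Choose
\[\tau=\E\psi .\]
Then $\tau-\theta_j=\psi_j-\Delta_j\chi$, where $\psi_j=\E(\psi\mid j\in J)$. By \eqref{two}, $0\le\psi_j\le\tau$ and $\Delta_j\chi\ge0$. Hence $(\tau-\theta_j)^2\le\tau\psi_j+(\Delta_j\chi)^2$. Moreover $\sum_jw_j\psi_j=\E(|J|\psi)$, $\chi^2\le\beta\chi$ and $\E\chi=p-\tau$. Therefore
\[\sum_jw_j(\tau-\theta_j)^2+\frac{\tau^2}\kappa\le\tau\,\E(r\psi)+\Var\chi\le\tau p+(p-\tau)(\beta-p+\tau).\]
Inserting this in \eqref{dual}, and using $\tau\ge0$ and $p-\tau\le\beta$, we obtain
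\[\frac{\Q_{K,0}}F\ge2p-(p-\tau)(\beta+\tau)\ge(2-\beta)p.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

The case $k=n$ is Theorem \ref{C}(ii) with $K=1$. So let $k\le N:=n-1$, and assume by continuity that $\lambda_2<\lambda_1=1$. For $x\in\R^N$ put $E_j=\sigma_j(x)/\binom Nj$ and
\[h_j(x)=\frac{E_j}{E_{j-1}},\qquad \phi_j(s,x)=\frac{E_j+sE_{j-1}}{E_{j-1}+sE_{j-2}}.\]
Dots denote derivatives along a curve at time $0$.

\begin{lemma}\label{mob}
Let $2\le j\le N$, $s\ge0$, and $x\in\Gamma_{j-1}$ with all $x_i<1$. Then $\phi=\phi_j(s,x)$ satisfies $\phi<1$ and $\partial_s\phi\ge0$. Along any curve through $(s,x)$ with $\ddot s=0$ and $\ddot x_i=-2\dot x_i^2/(1-x_i)$,
\[-\ddot\phi\ge\frac{2\dot\phi^2}{1-\phi}+\frac{2\dot s^2}{1+s}\,\partial_s\phi .\]
\end{lemma}

\begin{proof}
Newton's inequalities give $\partial_s\phi\ge0$ and $h_j\le\phi\le h_{j-1}\le\dots\le h_1<1$. Consider the homogeneous polynomial
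\[P(y,t)=\frac1{N!}\sum_{\pi\in S_N}\prod_{i=1}^N(y_i+t_{\pi(i)}),\qquad(y,t)\in\R^N\times\R^N .\]
If all variables lie in the upper half-plane, then $P=\prod_i(\zeta+t_i)\ne0$ by Lemma \ref{classical}(a). So $P$ is hyperbolic with respect to $(1,\dots,1)$, and its cone $\mathcal C$ contains all points with $y_i>0$, $t_i\ge0$. Substitute
\[y_i=\frac{x_i}{1-x_i},\qquad t=\Big(\underbrace{1,\dots,1}_{N-j},\underbrace{0,\dots,0}_{j-2},\frac s{1+s},\tau\Big).\]
Since $(1-x_i)(y_i+t_r)=t_r+(1-t_r)x_i$, we find
\[(1+s)\prod_i(1-x_i)\cdot P=(1-\tau)(E_j+sE_{j-1})+\tau(E_{j-1}+sE_{j-2}).\]
At $\tau=1$ this is positive on the convex set $\Gamma_{j-1}\cap\{\max x_i<1\}$, which contains positive vectors. Hence the corresponding points $(y,t)$ lie in $\mathcal C$, and at these points
\[\frac1{1-\phi}=\frac{P}{\partial_\tau P}.\]
The direction $\partial_\tau$ lies in $\overline{\mathcal C}$. By Lemma \ref{classical}(b) and approximation of this direction, $1/(1-\phi)$ has nonpositive Hessian in the variables $y$ and $s/(1+s)$. Along a line in these variables we have $\ddot x_i=-2\dot x_i^2/(1-x_i)$ and $\ddot s=2\dot s^2/(1+s)$, and concavity reads $-\ddot\phi\ge2\dot\phi^2/(1-\phi)$. Replacing $\ddot s$ by $0$ gives the assertion.
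\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $x=(\lambda|1)\in\Gamma_{k-1}$. Move $\lambda$ along a curve with $\dot\lambda=\xi$, $\ddot\lambda_1=0$ and $\ddot\lambda_i=-2\xi_i^2/(1-\lambda_i)$ for $i\ge2$. For a positive function $u$, let $\mathcal D(u)$ be minus the second derivative of $\log u$ along this curve. Then $\Q_{1,0}/F=\mathcal D(F)$, and we must show that $u=F$ satisfies
\begin{equation}\label{goal}
\mathcal D(u)\ge\frac{k+l}n\,(\partial_1\log u)\,\xi_1^2 .
\end{equation}
This property is preserved under products, so we factor $F$.

Put $a=k/n$ and $L_j=a\lambda_1E_{j-1}+(1-a)E_j$. Then
\[\frac{\sigma_k(\lambda)}{\binom nk}=L_k,\qquad \frac{\sigma_l(\lambda)}{\binom nl}=\frac lk(L_l+\rho E_l),\qquad \rho=\frac{k-l}l,\]
and $L_l,\dots,L_k$ are positive. With $s=a\lambda_1/(1-a)$ we have $L_j/L_{j-1}=\phi_j$. Hence, up to a constant factor,
\[F=\Phi\prod_{j=l+2}^k\phi_j,\qquad \frac1\Phi=\frac1\phi+\frac\rho z,\]
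where $\phi=\phi_{l+1}$ and $z=L_{l+1}/E_l=a\lambda_1+(1-a)h_{l+1}$. Since $h_{l+1}\le h_l<1$, we have $0<\phi<z<1$. Lemma \ref{mob} gives
\begin{equation}\label{phi}
\mathcal D(\phi_j)\ge2a(\partial_1\log\phi_j)\xi_1^2+\frac{1+\phi_j}{1-\phi_j}\Big(\frac{\dot\phi_j}{\phi_j}\Big)^2,\qquad l<j\le k .
\end{equation}
As $\partial_1\phi_j\ge0$ and $2a\ge\frac{k+l}n$, each $\phi_j$ satisfies \eqref{goal}. It remains to treat $\Phi$.

Let $U=\dot\phi/\phi$, $V=\dot z/z$ and $\omega=z/(z+\rho\phi)$. Then
\begin{align}
\partial_1\log\Phi&=\omega\,\partial_1\log\phi+(1-\omega)\frac az,\label{d1}\\
\mathcal D(\Phi)&=\omega\mathcal D(\phi)+(1-\omega)\mathcal D(z)+\omega(1-\omega)(U-V)^2 .\label{d2}
\end{align}
Lemma \ref{mob} with $s\equiv0$ applies to $h_{l+1}$. Since $1-z=(1-a)(1-h_{l+1})$, it gives
\begin{equation}\label{z}
\mathcal D(z)\ge V^2+\frac{2z}{1-z}\Big(V-\frac{a\xi_1}z\Big)^2 .
\end{equation}
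We now minimize first in $U$ and then in $V$. With $\varsigma=\frac{2\rho\phi}{z(1+\phi)}$,
\begin{gather*}
\omega\frac{1+\phi}{1-\phi}U^2+\omega(1-\omega)(U-V)^2\ge\frac{1-\omega}{1+\varsigma}V^2,\\
\frac{2+\varsigma}{1+\varsigma}V^2+\frac{2z}{1-z}\Big(V-\frac{a\xi_1}z\Big)^2\ge\frac{2a^2\xi_1^2}{z}\Big(1+\frac{z\varsigma}{2+\varsigma}\Big)^{-1}.
\end{gather*}
From $\phi<z<1$ we get $\varsigma\le2\rho/(1+z)$, and so
\[1+\frac{z\varsigma}{2+\varsigma}\le1+\frac{z\rho}{1+z+\rho}\le1+\frac\rho{2+\rho}=\frac{2k}{k+l}.\]
Combining these bounds with \eqref{phi}, \eqref{d2} and \eqref{z}, we obtain
\[\mathcal D(\Phi)\ge\Big(2a\,\omega\,\partial_1\log\phi+\frac{k+l}n(1-\omega)\frac az\Big)\xi_1^2 .\]
By \eqref{d1}, $\Phi$ satisfies \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{B}}

We argue by contradiction, as in \cite{LW,W}. Following \cite{W}, we distinguish two types of limit points on $\partial\Gamma_k$. Let $\Theta=1+\eta\in(1,2]$. For a function $u(\lambda)$ write $\dot u=Du\cdot\xi$ and
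\[B_u(v,\zeta)=-D^2u(v,\zeta)+2\sum_{i\ge2}\frac{\partial_iu\,v_i\zeta_i}{\Theta-\lambda_i},\qquad B_u(v)=B_u(v,v).\]
For $l<j\le k$ the form $B_{q_j}$ is positive semidefinite. Put
\[I_j=\frac{B_{q_j}(\xi)}{q_j},\qquad U_j=\frac{\dot q_j}{q_j},\qquad P_j=\frac{\partial_1q_j}{q_j}\xi_1^2\ge0 .\]
Since $F=q_{l+1}\cdots q_k$,
\begin{equation}\label{sum}
\frac{\Q_{K,\eta}}F=\sum_j(I_j+U_j^2)+\kappa\Big(\sum_jU_j\Big)^2,\qquad \frac{F_1\xi_1^2}F=\sum_jP_j .
\end{equation}
Note that $\gamma_K\le\gamma_K'\le2$. If \eqref{main} fails, we can therefore scale $\xi$ so that
\begin{equation}\label{norm}
\sum_jP_j=1,\qquad \frac{\Q_{K,\eta}}F<\gamma<2 .
\end{equation}
In particular $I_j$, $U_j$ and $P_j$ are then bounded. In the next lemma, $c$ and $C$ depend only on $n$.

\begin{lemma}\label{deg}
Assume \eqref{norm}. Fix $l<j\le k$ and put $\hat\lambda_i=\max\{\lambda_i,\lambda_j\}$. Then $q_j\le C\lambda_j$ and
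\begin{equation}\label{xi}
\xi_1^2+\sum_{i\ge2}\frac{\xi_i^2}{\hat\lambda_i^2(\Theta-\lambda_i)}\le\frac{Cq_j}{\lambda_j^2}.
\end{equation}
Moreover $I_j\ge c_jP_j-C\sqrt{\lambda_j}$, where $c_j=\frac{2k}{k+\Theta}$ if $j=k<n$, and $c_j=2$ otherwise.
\end{lemma}

\begin{proof}
Write $q=q_j$, $B=B_q$, $\delta=\lambda_j$ and $\Pi=\lambda_1\cdots\lambda_{j-1}$. By \eqref{cone} we have $|\lambda_i|\le n\hat\lambda_i$, $\Pi\le\sigma_{j-1}\le C\Pi$ and $q\le C\delta$. By \eqref{T} and \eqref{Tlow}, $\partial_iq\ge c\delta^2/\hat\lambda_i^2$. Since $q$ is concave and $I_j+P_j\le3$, this proves \eqref{xi}. In particular $|\xi_i|\le C\hat\lambda_i\sqrt q/\delta$ for all $i$.

Define a function of $\lambda$ by
\[R=\frac{T_j}{\sigma_{j-1}^2}-\lambda_1^2\partial_1q=\frac{T_j(\lambda)-\lambda_1^2T_{j-1}(\lambda|1)}{\sigma_{j-1}^2}.\]
The numerator is homogeneous of degree $2j$. It has degree at most one in $\lambda_1$ and at most two in each other variable. So each of its monomials, evaluated at $\hat\lambda$, is at most $\Pi^2\delta^3$. Each monomial of $\sigma_{j-1}$ is likewise at most $\Pi$. Hence $|R|+\sum_i\hat\lambda_i|\partial_iR|\le C\delta^3$, and
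\begin{equation}\label{err}
|\xi_1\dot R|+\delta^3\xi_1^2+q^2|\xi_1|\le Cq\sqrt\delta .
\end{equation}

Suppose first that $j<k$ or $j=n$. We have $\lambda_1^2\partial_1q=q^2-qq_{j+1}-R$. Here either $q_{j+1}\equiv0$, or $0<q_{j+1}\le q$ and $U_{j+1}$ is bounded. Differentiating in the direction $\xi$ gives
\[B(\xi,e_1)=2\partial_1q\,\xi_1+\dot R+O(q^2).\]
Also $B(e_1)=2\partial_1q\cdot\sigma_{j-2}(\lambda|1)/\sigma_{j-1}\le2\partial_1q$. From $B(\xi-\xi_1e_1)\ge0$ and \eqref{err} we get $B(\xi)\ge2\partial_1q\,\xi_1^2-Cq\sqrt\delta$, as required.

Now let $j=k<n$. Put $\zeta^0=(-k\lambda_1^2,\lambda_2^2,\dots,\lambda_n^2)$. By \eqref{T},
\begin{equation}\label{id}
Dq\cdot\zeta^0=(k+1)R-q^2
\end{equation}
identically in $\lambda$. The vector $\zeta=\Theta\lambda-\zeta^0$ has entries $\zeta_1=k+\Theta$ and $\zeta_i=\lambda_i(\Theta-\lambda_i)$ for $i\ge2$. Differentiate \eqref{id} in an arbitrary direction $v$ and use $D^2q(v,\lambda)=0$. The result is
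\[B(v,\zeta)=2k\,\partial_1q\,v_1+(k+1)DR\cdot v-2q\,Dq\cdot v .\]
We have $|\zeta_i|\le C\hat\lambda_i$ and $Dq\cdot\zeta=\Theta q+q^2-(k+1)R\ge-C\delta^3$. Taking $v=\zeta$ and $v=\xi$, we obtain
\[B(\zeta)\le2k(k+\Theta)\partial_1q+C\delta^3,\qquad \xi_1B(\xi,\zeta)\ge2k\,\partial_1q\,\xi_1^2-Cq\sqrt\delta .\]
Now $B\big(\xi-\frac{\xi_1}{k+\Theta}\zeta\big)\ge0$ and \eqref{err} give $B(\xi)\ge\frac{2k}{k+\Theta}\partial_1q\,\xi_1^2-Cq\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that (i) or (ii) fails. Then there is a sequence of triples $(\eta,\lambda,\xi)$ satisfying \eqref{norm}, with $\eta\to0$ and $F(\lambda)\to0$. By \eqref{cone} we may assume $\lambda\to\lambda^*$. Then $\sigma_k(\lambda^*)=0$, and in the setting of (ii) also $\lambda_n^*\ge0$.

\medskip
\textbf{Case 1.} Suppose $\lambda_k^*=0$. By \eqref{cone}, $\lambda^*$ has $m<k$ positive entries and its other entries vanish. Lemma \ref{deg} gives
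\begin{equation}\label{tail}
I_j\ge\gamma_K'P_j-o(1)\qquad\text{for }\max\{m,l\}<j\le k .
\end{equation}
If $m\le l$, then \eqref{sum} yields $\Q_{K,\eta}/F\ge\gamma_K'-o(1)$, contradicting \eqref{norm}.

Let $m>l$. The function $H=\log(\sigma_m/\sigma_l)$ is smooth near $\lambda^*$. Apply \eqref{xi} with $j=m$ and with $j=m+1$. Along a subsequence $\xi\to\xi^*$, where $\xi_i^*=0$ for $i>m$ and for every $i\ge2$ with $\lambda_i^*=1$. By the Cauchy--Schwarz inequality,
\[\sum_{j>m}U_j^2+\kappa\Big(\dot H+\sum_{j>m}U_j\Big)^2\ge\kappa'\dot H^2,\qquad \kappa'=\frac{\kappa}{1+\kappa(k-m)}.\]
Hence \eqref{sum} gives
\[\frac{\Q_{K,\eta}}F\ge B_H(\xi)+\kappa'\dot H^2+\sum_{j>m}I_j .\]
In the sum over $i\ge2$ in $B_H(\xi)$, drop the nonnegative terms with $\lambda_i^*=1$. What remains of $B_H(\xi)+\kappa'\dot H^2$ converges to the expression $\Q_{1+\kappa',0}/F$ of the operator $\sigma_m/\sigma_l$ in $m$ variables, taken at $(\lambda_i^*,\xi_i^*)_{i\le m}$. Theorem \ref{C}(ii) applies to it. Since
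\[\frac{\kappa'}{1+\kappa'(m-m')}=\frac{\kappa}{1+\kappa(k-m')},\]
the constant there is $2-\max_{l\le m'\le m}\beta_K(m')\ge\gamma_K'$. Thus
\[B_H(\xi)+\kappa'\dot H^2\ge\gamma_K'\,\partial_1H\,\xi_1^2-o(1)=\gamma_K'\sum_{j\le m}P_j-o(1).\]
With \eqref{tail} we again reach the contradiction $\Q_{K,\eta}/F\ge\gamma_K'-o(1)$.

\medskip
\textbf{Case 2.} Suppose $\lambda_k^*>0$. As $\sigma_k(\lambda^*)=0$, we have $\lambda_n^*<0$. So $k<n$ and we are in the setting of (i). By \eqref{cone}, $\sigma_l(\lambda^*)$ and $\sigma_{k-1}(\lambda^*)$ are positive. Hence $q_k\to0$, and \eqref{xi} with $j=k$ gives
\begin{equation}\label{small}
\xi_1^2+\sum_{i\ge2}\frac{\xi_i^2}{\Theta-\lambda_i}\to0 .
\end{equation}
By \eqref{Tlow}, $T_{k-1}(\lambda^*|1)>0$. Since $\sigma_k(\lambda^*|1)=-\sigma_{k-1}(\lambda^*|1)$, this forces $\sigma_{k-1}(\lambda^*|1)>0$. In the notation of Section \ref{secA}, let $z=a\lambda_1+(1-a)h_k$. Then $F/z$ is a constant multiple of $\sigma_{k-1}(\lambda|1)/\sigma_l$, which is smooth and positive near $\lambda^*$. So $z\to0^+$, and by \eqref{norm} and \eqref{small},
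\[\frac{a\xi_1^2}z\to1,\qquad \frac{\Q_{K,\eta}}F\ge B_{\log F}(\xi)=B_{\log z}(\xi)+o(1).\]
Lemma \ref{mob} with $s\equiv0$ and $x=(\lambda|1)/\Theta$ gives $B_{h_k}(\xi)\ge2\dot h_k^2/(\Theta-h_k)$. Since $(1-a)(\Theta-h_k)=(1-a)\Theta+a-z\le\Theta$, we conclude that
\[B_{\log z}(\xi)\ge\frac{\dot z^2}{z^2}+\frac{2(\dot z-a\xi_1)^2}{\Theta z}\ge\frac{2a^2\xi_1^2}{z(\Theta+2z)}\to2a=\frac{2k}n\ge\gamma_K .\]
This contradicts \eqref{norm}.
\end{proof}

\section{Optimality of the constants}\label{opt}

In Examples 1--4 we have $\lambda_1=\xi_1=1$, and we compute the ratio $\Q_{K,0}(\xi)/F_1$. Call $\xi$ \emph{tangent} if $DF\cdot\xi=0$. Let $\Psi=\sigma_k-c\sigma_l$, where $c$ is the value of $F$ at the given point. Then $\sigma_lF_i=\Psi_i$, and for tangent $\xi$
\begin{equation}\label{tan}
\frac{\Q_{K,0}(\xi)}{F_1}=\frac1{\Psi_1}\Big(-D^2\Psi(\xi,\xi)+2\sum_{i\ge2}\frac{\Psi_i\xi_i^2}{1-\lambda_i}\Big).
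\end{equation}

\medskip
\textbf{Example 1.} At $\lambda=(1,\dots,1)$ and $\xi=e_1$ the ratio is $(2l+K(k-l))/n$. This equals $\frac{k+l}n$ for $K=1$, and $2-\beta_K(n)$ for $k=n$.

\medskip
\textbf{Example 2.} Let $\lambda=(1,\dots,1,t)$ with $t\downarrow1-n/k$, so that $F\to0$. Take the tangent vector $\xi=e_1-(F_1/F_n)e_n$. Since $\Psi_{ii}=0$ and $\Psi_{1n}=(\Psi_n-\Psi_1)/(1-t)$, the ratio \eqref{tan} equals $2/(1-t)$. It tends to $2k/n$.

\medskip
\textbf{Example 3.} Let $l<m<k$ and $X=1-l/m$. Take
\[\lambda=(\underbrace{1,\dots,1}_m,t,\dots,t),\qquad \xi=(\underbrace{1,0,\dots,0}_m,-st,\dots,-st),\qquad t\downarrow0 .\]
As a function of $(\lambda_1,t)$, $F$ is $t^{k-m}$ times a smooth positive function. At $t=0$ the latter is a multiple of $\lambda_1/(l\lambda_1+m-l)$. Hence $F\to0$, $F_1/F\to X$, and
\[\frac{\Q_{K,0}}F\to X(2-X)+(k-m)s^2+\kappa\big(X-(k-m)s\big)^2 .\]
For the minimizing $s$ the ratio tends to $2-\beta_K(m)$. If instead $s$ is chosen to make $\xi$ tangent, then $s\to X/(k-m)$ and the ratio tends to $2-\beta_\infty(m)$.

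\medskip
\textbf{Example 4.} Let $k<n$, let $t>0$ be small, and define $t'$ by $1/t'=k-1+1/t$. Take
\[\lambda=(\underbrace{1,\dots,1}_{k-1},t,0,\dots,0,-t'),\qquad \xi_i=\frac{\lambda_i(1-\lambda_i)}{k+1}\quad(i\ge2).\]
Only the $k+1$ nonzero entries matter, and sums and products now run over these. In these variables $\sigma_k=\prod\lambda_i\cdot\sum\lambda_i^{-1}$. At our point $\sigma_k=0$, $\Psi=\sigma_k$, $\Psi_i=tt'/\lambda_i^2$ and $\sum_{i\ge2}(1-\lambda_i)/\lambda_i=-(k+1)$. So $\xi$ is tangent, $-D^2\Psi(\xi,\xi)=2tt'\sum\xi_i^2/\lambda_i^3$, and \eqref{tan} equals
\[2+\frac2{(k+1)^2}\sum_{i\ge2}\frac{1-\lambda_i}{\lambda_i}=\frac{2k}{k+1}.\]
Now increase $\lambda_n$ slightly and adjust $\xi_n$ to keep $\xi$ tangent. This gives points of $\Gamma_k$ where $F$ and $|\lambda_n|$ are arbitrarily small and the ratio is arbitrarily close to $\frac{2k}{k+1}$.

\medskip
Example 1 shows that Theorem \ref{A} is optimal. Examples 2--4 do the same for Theorem \ref{B}, and Examples 1--3 for Theorem \ref{C}(ii).

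For Theorem \ref{C}(i), let $m\in\{l+1,n\}$. Take $\lambda_1=\dots=\lambda_m=1$ and let the other entries tend to $0$. Take $x_1=1$, $x_2=\dots=x_m=s$, and $x_i=0$ for $i>m$. The left side of \eqref{red}, divided by $p$, tends to $\frac lm(1-s)^2+\delta(m-1)s^2$. Its minimum in $s$ is $1/g(m)$, so $\epsilon_0$ is optimal. The coefficient $2$ is optimal by \eqref{spec}, since the difference quotient there is less than $F_j/(\lambda_i-\lambda_j)$ and $\lambda_j/\lambda_i$ may tend to $0$.

\section{Jacobi inequality}\label{jacobi}

Let $W$ be a smooth symmetric $(0,2)$ tensor on an $n$-dimensional Riemannian manifold $(M,g)$, with eigenvalues in $\Gamma_k$. Commas denote covariant derivatives. We work under the commutation hypothesis introduced in \cite{GS}, which holds for example for Euclidean Hessians.

\begin{definition}
Condition $(A)$ means that, for a constant $A$ and in all orthonormal frames,
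\begin{align*}
|w_{ij,r}-w_{jr,i}|&\le A(1+|W|),\\
|w_{ij,rs}-w_{rs,ij}|&\le A\big(1+|W|+|\nabla w_{ir}|+|\nabla w_{jr}|+|\nabla w_{is}|+|\nabla w_{js}|\big).
\end{align*}
\end{definition}

\begin{proposition}\label{J}
Let $1\le l<k\le n$ and $\epsilon<\gamma_\infty-1$. There are $\eta=\eta(n,k,l,\epsilon)>0$ and $C=C(n,k,l,\epsilon,A)$ with the following property. If $W$ satisfies Condition $(A)$ and $F(W)=f$, then $b=\log\lambda_1$ satisfies
\begin{equation}\label{Jb}
F^{ij}b_{ij}\ge\epsilon F^{ij}b_ib_j-C\mathcal F-C\frac{|\nabla f|^2}{f\lambda_1}-\frac{|\nabla^2f|}{\lambda_1},\qquad \mathcal F=\sum_iF_i,
\end{equation}
in the viscosity sense on the set where $\lambda_1>1$ and $f<\eta\lambda_1^{k-l}$. On the part of this set where $\lambda_n>-\eta\lambda_1$, one may take any $\epsilon<\gamma_\infty'-1$. Both bounds on $\epsilon$ are sharp, already for local solutions of $F(D^2u)=1$ in $\R^n$.
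\end{proposition}

\begin{proof}
Choose $\gamma>0$ and $K$ with $1+\epsilon<\gamma<\gamma_K$, or with $1+\epsilon<\gamma<\gamma_K'$ in the second case. Take $\eta\le1$ from Theorem \ref{B} and put $d_i=(1+\eta)\lambda_1-\lambda_i$. Since $(\lambda_1,\dots,\lambda_1,\lambda_n)\in\Gamma_k$, we have $\lambda_1-\lambda_n<\frac nk\lambda_1$. In the second case $d_i\le(1+2\eta)\lambda_1$. Decreasing $\eta$, we may therefore assume in both cases that
\begin{equation}\label{di}
\eta\lambda_1\le d_i\le2\lambda_1/\gamma .
\end{equation}

Let a smooth function $\varphi$ touch $b$ from above at $x_0$. Take an orthonormal frame which diagonalizes $W(x_0)$ and is parallel along geodesics from $x_0$. The largest eigenvalue of $(w_{ij})-\eta\lambda_1(x_0)\operatorname{diag}(0,1,\dots,1)$ is smooth near $x_0$ and touches $\lambda_1$ from below. Hence at $x_0$
\begin{equation}\label{eig}
\lambda_1\varphi_r=w_{11,r},\qquad
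\lambda_1(\varphi_{rr}+\varphi_r^2)\ge w_{11,rr}+2\sum_{i\ge2}\frac{w_{1i,r}^2}{d_i}.
\end{equation}
Put $\xi_i=w_{ii,1}$, so that $\sum_iF_i\xi_i=f_1$. Define $Y=\lambda_1\sum_rF_r\varphi_r^2$ and
\[Z=\Big(-\sum_{i,j}F_{ij}\xi_i\xi_j+K\frac{f_1^2}f\Big)
+2\sum_{i\ge2}\frac{(F_i-F_1)w_{1i,1}^2+\sum_rF_rw_{1i,r}^2}{d_i}.\]
Since $\log F$ is concave and symmetric, the bracket, the differences $F_i-F_1$ and the difference quotients in \eqref{spec} are all nonnegative. Differentiating the equation twice and using \eqref{spec} and \eqref{eig}, we get
\[\lambda_1\sum_rF_r\varphi_{rr}\ge Z-Y+f_{11}-K\frac{f_1^2}f-\sum_rF_r|w_{11,rr}-w_{rr,11}| .\]

Fix a small $\vartheta>0$. Condition $(A)$ gives $|w_{11,rr}-w_{rr,11}|\le C(\lambda_1+\sum_i|w_{1i,r}|)$. So the last sum is at most $\vartheta(Z+Y)+C_\vartheta\lambda_1\mathcal F$. Condition $(A)$ also gives
\[w_{1i,i}^2\ge(1-\vartheta)\xi_i^2-C_\vartheta\lambda_1^2,\qquad w_{1i,1}^2\ge(1-\vartheta)w_{11,i}^2-C_\vartheta\lambda_1^2 .\]
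Keep only the terms $r=1$ and $r=i$ in $Z$. By Theorem \ref{B} and \eqref{di},
\[Z+C_\vartheta\lambda_1\mathcal F\ge(1-\vartheta)\Big(\Q_{K,\eta}(\xi)+2\sum_{i\ge2}\frac{F_iw_{11,i}^2}{d_i}\Big)\ge(1-\vartheta)\gamma Y .\]
Choosing $\vartheta$ with $(1-\vartheta)^2\gamma-1-\vartheta\ge\epsilon$ proves \eqref{Jb}.

For sharpness, let $\epsilon>\gamma_\infty-1$. Take the tangent vectors of Examples 2 and 3, and perturb and rescale them. We obtain $\lambda\in\Gamma_k$ with $F(\lambda)=1$ and with $\lambda_1$ simple and arbitrarily large, and a tangent $\xi$ with
\[\Q_{1,0}(\xi)<(1+\epsilon)F_1\xi_1^2/\lambda_1 .\]
If $\epsilon>\gamma_\infty'-1$, Examples 2--4 allow us to have $\lambda_n>-\eta\lambda_1$ as well. The polynomial
\[u_0=\frac12\sum_i\lambda_ix_i^2+\frac16\xi_1x_1^3+\frac12x_1\sum_{i\ge2}\xi_ix_i^2\]
satisfies $F(D^2u_0)=1+O(|x|^2)$. Since $F_n>0$, the Cauchy--Kovalevskaya theorem gives a solution of $F(D^2u)=1$ near $0$ with the Cauchy data of $u_0$ on $\{x_n=0\}$ and with $u-u_0=O(|x|^4)$. At the origin,
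\[F^{ij}b_{ij}-\epsilon F^{ij}b_ib_j=\frac1{\lambda_1}\Big(\Q_{1,0}(\xi)-(1+\epsilon)\frac{F_1\xi_1^2}{\lambda_1}\Big)<0 .\]
Multiplying $\xi$ by a large constant violates \eqref{Jb} for any given $C$.
\end{proof}

\begin{remark}
For $2k\le n$, no inequality \eqref{Jb} with $\epsilon>0$ holds for all admissible solutions. Interior estimates for $k-l\le2$ were nevertheless obtained in this range by Qiu and Yan \cite{QY}, who use a directional inequality in which some coefficients are negative.
\end{remark}

\end{document}
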